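# A short proof of Armstrong's theorem on the shi and ish statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Armstrong proved that the natural bijection from minimal alcoves of Shi chambers to labeled Dyck paths sends $(\binom n2-\mathsf{shi},\ \mathsf{ish})$ to $(\mathsf{area}',\ \mathsf{bounce})$. We prove this directly from the definitions. A one-line recursion produces a point of the minimal alcove, and a short induction shows that the $k$-th term of $\mathsf{bounce}$ is the number of coordinates of this point that exceed the smallest one by more than $k$. The same argument proves that minimal alcoves are unique and that the map is a bijection, so no earlier result on the Shi arrangement is used.

## 1. The theorem

The definitions are those of Armstrong [1]. Write $[n]=\{1,\dots,n\}$.

**Alcoves.** We work in $\mathbb R^n/\mathbb R(1,\dots,1)$. The hyperplanes $X_a-X_b=k$, with $a<b$ and $k\in\mathbb Z$, cut this space into *alcoves*. Those with $k\in\{0,1\}$ are the *Shi hyperplanes*, and they cut it into *Shi chambers*. The fundamental alcove $A_\circ$ is given by $0<X_a-X_b<1$ for all $a<b$.

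Let $\operatorname{Sep}(A)$ be the set of hyperplanes separating an alcove $A$ from $A_\circ$. This set determines $A$, and its size is the *length* of $A$. A *Shi alcove* is an alcove of minimum length in its Shi chamber.

Given $x\in A$, let $w=w_A$ be the permutation with $x_{w(1)}>\dots>x_{w(n)}$. We call the numbers $y_i=x_{w(i)}$ *sorted coordinates* of $A$. Let $A^+$ be the alcove containing $y$; it is the image of $A$ in the dominant cone. Then:

- $\mathsf{shi}(A)$ is the number of Shi hyperplanes in $\operatorname{Sep}(A)$.
- $\mathsf{ish}(A)$ is the number of hyperplanes of the form $X_i-X_n=k$ in $\operatorname{Sep}(A^+)$.

**Paths.** A *cell* is a pair $(i,j)$ with $1\le i<j\le n$, drawn as the unit square with top right corner $(i,j)$. Order the cells by $(i,j)\le(i',j')$ if $i'\le i$ and $j\le j'$. An *ideal* is an upward closed set of cells. We identify a Dyck path from $(0,0)$ to $(n,n)$ with the ideal $I$ of cells above it.

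For a permutation $w$, let $N(w)$ be the set of cells $(i,j)$ with $w(i)<w(j)$. A *labeled Dyck path* is a pair $(w,I)$ such that every minimal cell (valley) of $I$ lies in $N(w)$. Equivalently, $I$ is the ideal generated by $I\cap N(w)$. The statistics of Haglund [7] and Haglund–Loehr [8] are:

- $\mathsf{area}'(w,I)=|N(w)\setminus I|$.
- Start at $(n,n)$, go left to the top of a north step of the path, go down to the diagonal, and repeat until reaching $(0,0)$. Then $\mathsf{bounce}(w,I)$ is the sum of the $j<n$ for which $(j,j)$ is visited.

The *label* of an alcove $A$ with sorted coordinates $y$ is $(w_A,I_A)$, where
$$I_A=\{(i,j): y_i-y_j>1\}.$$
This is an ideal because $y$ is decreasing. It does not depend on the choice of $x\in A$.

> **Theorem** (Armstrong [1, Theorem 6]). Every Shi chamber contains exactly one Shi alcove. The map $A\mapsto(w_A,I_A)$ is a bijection from Shi alcoves to labeled Dyck paths, and every Shi alcove satisfies
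> $$\binom n2-\mathsf{shi}(A)=\mathsf{area}'(w_A,I_A),\qquad \mathsf{ish}(A)=\mathsf{bounce}(w_A,I_A).$$

## 2. Earlier proofs, and what is new

The simplest proof I know of is Armstrong's own. (He reports that Haiman knew a version of the theorem in 2007 but did not publish it.) It takes four results as input:

1. the uniqueness of minimal alcoves, due to Shi [11];
2. the bijection between Shi chambers and labeled Dyck paths, which he credits to Pak and Stanley (see also [2]);
3. a formula for the integers $\lfloor x_i-x_j\rfloor$ on a dominant Shi alcove, as maxima over decompositions of roots [12, Lemmas 5.1 and 5.2], which rests on Shi's characterization of the integer arrays that come from alcoves [10];
4. a lemma on reordering sums of roots [12, Lemma 3.2].

He then cuts the ideal into blocks along the bounce path, evaluates the maxima in item 3 by matching upper and lower bounds, and counts the blocks in two ways.

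Later work gives alternatives to parts of this. Charles [3] gives a formula like item 3 for all Shi alcoves, in terms of arc diagrams. His proof uses [2], Shi's characterization and two six-case checks, and it does not concern $\mathsf{bounce}$. Gorsky, Mazin and Vazirani [6] and Thiel [13] relate Shi alcoves to labeled paths through a dilated simplex, the Anderson map and the zeta map. That framework is much more general, but it reaches $\mathsf{bounce}$ through the separate theorem that the zeta map sends area to bounce.

**What is new** is the proof in Section 3. It replaces all four inputs and the block argument by the recursion (2) and the induction that follows it. Two choices make this possible.

- We construct a point instead of an integer array, so we never have to prove that an array comes from an alcove.
- We count the hyperplanes $X_i-X_n=k$ with $k$ fixed instead of $i$ fixed. Then $\mathsf{ish}$ and $\mathsf{bounce}$ agree term by term.

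**Borrowed ideas.** Placing points one at a time is a standard way to represent a unit interval order; see [5, Lemma 2.1]. Representations in which every point is placed as far to one side as possible appear in [9], and digit expansions are used in [4]. Passing from a chamber to the ideal generated by its inequalities is the idea behind the diagrams of [2]. The count for $\mathsf{area}'$ is Armstrong's. No result from these papers is assumed.

## 3. The proof

### 3.1. A point for each Dyck path

Fix an ideal $I$. Let $h(j)$ be the number of cells $(i,j)$ of $I$ in row $j$, and put $h(0)=0$. Then $h$ is weakly increasing, $h(j)<j$ for $j\ge1$, and
$$(i,j)\in I\iff 1\le i\le h(j).$$
The north step of the path in row $j$ has abscissa $h(j)$, so one bounce takes $(j,j)$ to $(h(j),h(j))$. Writing $h^k$ for the $k$-th iterate of $h$, we get
$$\mathsf{bounce}(w,I)=\sum_{k\ge1}h^k(n).\tag{1}$$

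**Lemma.** In both statements, $i,j$ range over $[n]$ and $k$ over the positive integers.

(a) If $y_1>\dots>y_n$ and $y_p-y_q>1$ for all $(p,q)\in I$, then
$$i\le h^k(j)\ \Longrightarrow\ y_i-y_j>k.$$

(b) There are real numbers $z_1>\dots>z_n$, no two differing by an integer, such that
$$i\le h^k(j)\iff z_i-z_j>k.$$

*Proof.* (a) Suppose $i\le h^k(j)$. The indices $j,h(j),\dots,h^k(j)$ are then all positive, and each step along this list raises $y$ by more than $1$. So $y_i\ge y_{h^k(j)}>y_j+k$.

(b) We place each point just below the bound imposed by the earlier ones. Put $z_0=0$ and, for $j=1,\dots,n$,
$$z_j=m_j-10^{-j},\qquad\text{where } m_j=\min\bigl(z_{j-1},\ z_{h(j)}-1\bigr).\tag{2}$$
The sequence is strictly decreasing. By induction, $m_j$ has at most $j-1$ decimal places and $z_j$ has exactly $j$. Hence no two terms differ by an integer, and it suffices to prove
$$z_i-k\ge z_j\iff i\le h^k(j)\qquad(i\in[n],\ \ 0\le j\le n,\ \ k\ge0).$$

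We use induction on $j$. If $k=0$, the claim says that $z$ is decreasing. If $k\ge1$ and $i\ge j$, both sides are false. These two cases cover $j=0$.

Now let $k\ge1$ and $i<j$. Both $z_i-k$ and $m_j$ are multiples of $10^{1-j}$, so $z_i-k$ cannot lie in the interval $[z_j,m_j)$. Therefore
$$
\begin{aligned}
z_i-k\ge z_j
&\iff z_i-k\ge m_j\\
&\iff z_i-k\ge z_{j-1}\ \text{ or }\ z_i-(k-1)\ge z_{h(j)}\\
&\iff i\le h^k(j-1)\ \text{ or }\ i\le h^{k-1}(h(j))\\
&\iff i\le h^k(j).
\end{aligned}
$$
The third line is the induction hypothesis for $j-1$ and for $h(j)$. The last holds because $h^k(j-1)\le h^k(j)$. $\square$

### 3.2. The separating hyperplanes

Let $A$ be any alcove, with permutation $w$ and sorted coordinates $y$. Every hyperplane can be written uniquely as
$$X_{w(i)}-X_{w(j)}=k,\qquad i<j,\quad k\in\mathbb Z.$$
At the chosen point of $A$, the left side equals $y_i-y_j>0$. On $A_\circ$ it lies in $(0,1)$ if $(i,j)\in N(w)$, and in $(-1,0)$ otherwise. So the hyperplane belongs to $\operatorname{Sep}(A)$ exactly when
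$$\bigl(k=0\text{ and }(i,j)\notin N(w)\bigr)\quad\text{or}\quad 1\le k<y_i-y_j.\tag{3}$$

Those of the first kind are all Shi hyperplanes. One of the second kind is a Shi hyperplane exactly when $k=1$ and $(i,j)\in N(w)$. Thus the Shi hyperplanes in $\operatorname{Sep}(A)$ correspond to the cells outside $N(w)$ together with the cells of $I_A\cap N(w)$. This gives
$$\mathsf{shi}(A)=\binom n2-|N(w)\setminus I_A|.\tag{4}$$

The permutation $w$ is constant on a Shi chamber, and a chamber is determined by the Shi hyperplanes that separate it from $A_\circ$. So the same description gives:

$(*)$ *Two alcoves lie in the same Shi chamber if and only if they have the same permutation $w$ and the same set $I_A\cap N(w)$.*

### 3.3. Proof of the theorem

For a labeled Dyck path $(w,I)$, take $z$ from part (b) of the Lemma. Let $B(w,I)$ be the alcove containing the point $x$ with $x_{w(i)}=z_i$. By the case $k=1$ of (b), its label is $(w,I)$.

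**Each chamber contains exactly one $B(w,I)$.** Let $R$ be a Shi chamber. By $(*)$, the alcoves $A\subseteq R$ share a permutation $w$ and a set $S=I_A\cap N(w)$. We must show that exactly one labeled Dyck path $(w,I)$ has $I\cap N(w)=S$.

By the definition of a labeled Dyck path, the only candidate for $I$ is the ideal generated by $S$. This ideal satisfies
$$S\subseteq I\subseteq I_A\qquad\text{for every alcove }A\subseteq R.\tag{5}$$
Intersecting with $N(w)$ gives $I\cap N(w)=S$, so the candidate works.

**This alcove is the unique shortest one in the chamber.** Write $B=B(w,I)$, and let $A\subseteq R$ have sorted coordinates $y$. By (5), part (a) of the Lemma applies to $y$. So for $k\ge1$,
$$z_i-z_j>k\ \Longrightarrow\ i\le h^k(j)\ \Longrightarrow\ y_i-y_j>k.$$
By (3), $\operatorname{Sep}(B)\subseteq\operatorname{Sep}(A)$, and the inclusion is strict unless $A=B$.

Hence every chamber contains exactly one Shi alcove, the Shi alcoves are the alcoves $B(w,I)$, and $A\mapsto(w_A,I_A)$ is a bijection with inverse $(w,I)\mapsto B(w,I)$.

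**The statistics agree.** Equation (4) says that $\binom n2-\mathsf{shi}(B)=\mathsf{area}'(w,I)$. The alcove $B^+$ contains $z$. So by (3) applied to $B^+$, part (b) of the Lemma, and (1),
$$\mathsf{ish}(B)=\sum_{k\ge1}\#\{i\in[n]: z_i-z_n>k\}=\sum_{k\ge1}h^k(n)=\mathsf{bounce}(w,I).\qquad\blacksquare$$

## 4. An example and two remarks

**Example.** The running example of [1] has $n=9$ and valleys $(1,4)$, $(2,6)$, $(6,7)$, $(7,9)$. Recursion (2) gives:

| $j$ | $h(j)$ | $-z_j$ | $\lfloor z_j-z_9\rfloor$ |
|---|---|---|---|
| 1 | 0 | 1.1 | 3 |
| 2 | 0 | 1.11 | 3 |
| 3 | 0 | 1.111 | 2 |
| 4 | 1 | 2.1001 | 2 |
| 5 | 1 | 2.10011 | 2 |
| 6 | 2 | 2.110001 | 2 |
| 7 | 6 | 3.1100011 | 1 |
| 8 | 6 | 3.11000111 | 0 |
| 9 | 7 | 4.110001101 | 0 |

The numbers of coordinates exceeding $z_9$ by more than $1,2,3$ are $7,6,2$. These are the successive positions of the bounce path $9\to7\to6\to2\to0$. So $\mathsf{ish}=\mathsf{bounce}=15$.

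**Remark 1 (all rows).** The proof locates every Shi alcove, dominant or not. Its sorted coordinates satisfy
$$\lfloor y_i-y_j\rfloor=\max\{k\ge0: i\le h^k(j)\}\qquad(i<j).$$
This is another form of the type $A$ formulas of [12] and [3], obtained here as a consequence. Summing over $i$ gives $\sum_{i<j}\lfloor y_i-y_j\rfloor=\sum_{k\ge1}h^k(j)$ for every $j$. The case $j=n$ is $\mathsf{ish}=\mathsf{bounce}$.

**Remark 2 (affine permutations).** Armstrong also expresses his statistics through inversions. In his window notation, the alcove labeled by an affine permutation $u$ contains the point $x=-\frac1n(u(1),\dots,u(n))$. For $a,b\in[n]$ with $a<b+kn$, the inversion condition $u(a)>u(b+kn)$ reads $x_b-x_a>k$. It therefore says that $X_b-X_a=k$ separates the alcove from $A_\circ$.

This hyperplane is a Shi hyperplane exactly when $b+kn<a+n$. Sorting the window into increasing order sorts $x$ into decreasing order, and the inversions with $a=n$ then give the hyperplanes counted by $\mathsf{ish}$. So the proof covers that formulation as well.
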